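\documentclass[11pt,a4paper]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{cond}{Condition}

\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\eps}{\varepsilon}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Hi}{\mathscr{H}}
\newcommand{\Li}{\mathscr{L}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\fh}{\mathfrak{h}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{Exactly invariant subspaces in the adiabatic limit of fibre bundles}
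\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Schr\"odinger operators $H$ on a fibre bundle with compact fibres whose base $B$ is stretched by a factor $\eps^{-1}$. To an isolated eigenvalue $\lambda$ of the fibre operator, Lampart and Teufel associated a subspace that is invariant at bounded energies up to errors of order $\eps^{N+1}$. We show that the error can be made zero. If $B$ is compact and $\eps$ avoids a set whose measure in $(0,r)$ is $\Oh(r^\infty)$, there is an exactly invariant subspace at all energies up to $\eps^{-2+\kappa}$. Adiabatic decoupling then holds for all times, and no eigenfunction is shared between $\lambda$ and the other bands. This is true for $H$ itself if constants separate $\lambda$ from the other bands. In general it is true for $H+\tau\lambda$ with $\tau$ outside a set of Hausdorff dimension zero. Examples show that both exceptional sets are needed, that the exponent $-2$ is optimal, and that the result fails for general non-compact bases.
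\end{abstract}
\tableofcontents

\section{Introduction}
When the base of a Riemannian fibre bundle is stretched while the fibres keep their size, the eigenvalues of the Laplacian on the fibres label almost independent channels of propagation. This mechanism governs quantum waveguides~\cite{HLT} and is the geometric counterpart of the Born--Oppenheimer approximation~\cite{MaSo,PST}. Lampart and Teufel~\cite{LT} established it to all orders in the adiabatic parameter, and Haag and Lampart~\cite{HL} extended their theorem to connection Laplacians. In these results an error term remains. However small it is, it restricts the approximation to finite times, and it allows an eigenfunction to be divided evenly between two channels.

In this paper we ask when the error can be removed. We show that, where the spectrum is discrete, the almost invariant subspace of~\cite{LT} can be replaced by an invariant one for nearly all values of the parameters. This works up to the energies at which the adiabatic picture itself breaks down. We also construct a compact example that has no such subspace for any small value of the adiabatic parameter. Related work is discussed at the end of Section~\ref{sect:thm}.

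Let $\pi\colon M\to B$ be a smooth fibre bundle with compact fibre $F$, possibly with boundary, over a complete base. Given a Riemannian submersion metric $g=g_F+\pi^*g_B$, put $g_\eps:=g_F+\eps^{-2}\pi^*g_B$. Its Laplacian splits into a vertical and a horizontal part, $\Delta_{g_\eps}=\Delta_F+\eps^2\Delta_h$. For a potential $V$ on $M$, the operator
\[
 H_F:=-\Delta_F+V
\]
acts on each fibre separately. With Dirichlet conditions, its restriction $H_F(x)$ to the fibre over $x$ has discrete spectrum. An \emph{eigenband} is a function $\lambda$ on $B$ with $\lambda(x)\in\sigma(H_F(x))$. The projections to $\ker(H_F(x)-\lambda(x))$ define an orthogonal projection $P_0$ on $\Hi:=L^2(M,g)$. We use the gap condition of~\cite{LT}.

\begin{cond}\label{cond:gap}
There are $\delta\in(0,1]$ and bounded continuous functions $f_\pm$ on $B$ such that, for all $x$, $\dist(f_\pm(x),\sigma(H_F(x)))\geq\delta$ and $\lambda(x)$ is the only point of $\sigma(H_F(x))$ in $[f_-(x),f_+(x)]$.
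\end{cond}

We call the gap \emph{global} if $f_\pm$ can be chosen constant. This is so for the lowest band of the Laplacian on a closed manifold with connected fibres, and for waveguides of constant cross-section. In any case $\lambda$ is smooth with bounded derivatives~\cite[Corollary 3.13]{LT}, and one may take $f_\pm=\lambda\pm\delta$. We consider
\begin{equation}\label{eq:H}
 H:=-\Delta_{g_\eps}+V+\eps H_1+\tau\lambda\,,\qquad D(H)=W^2(M)\cap W^1_0(M)\,,
\end{equation}
where $H_1$ is a second order perturbation and $\tau\in\R$. The operator of~\cite{LT} is the case $\tau=0$. As $\tau\lambda$ is constant on the fibres, it affects neither $P_0$ nor the distances between the bands.

The idea is as follows. The coupling between $\lambda$ and the other bands is $\Oh(\eps^\infty)$, so it can mix two eigenfunctions only if their eigenvalues are extremely close. For $H_1=0$ and $\tau=0$, a simple eigenvalue $E$ with normalised eigenfunction $u$ moves according to
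\[
 \eps\partial_\eps E=2\big(E-\langle u,H_Fu\rangle\big)\,,\qquad \partial_\tau E=\langle u,\lambda u\rangle\,.
\]
The expectation of $H_F-\lambda$ is close to zero in our band and stays away from zero in the bands above or below it. Two nearby eigenvalues of different type therefore cannot have the same speed in both directions, and should pass each other quickly. If the gap is global, varying $\eps$ is enough. The difficulty is that the eigenvalues are not simple and can form large clusters, about which nothing is known. We deal with this by using the concavity of the sum of the $k$ lowest eigenvalues: each passage produces a corner in such a sum, and there is room for only polynomially many corners.

\section{Main results}\label{sect:thm}
We assume Condition~\ref{cond:gap}, together with Conditions~\ref{cond:geom} and~\ref{cond:H} on the geometry and the coefficients, which are stated in Section~\ref{sect:geom}. Write $Q_\Lambda:=1_{(-\infty,\Lambda]}(H)$. The main theorem of~\cite{LT} gives, for fixed $\Lambda$ and $N$, an orthogonal projection with $P_\eps-P_0=\Oh(\eps)$ in $\Li(D(H))$ and $\norm{[H,P_\eps]Q_\Lambda}=\Oh(\eps^{N+1})$. We will let $\Lambda$ grow, and the relevant small parameter is then
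\[
 \eta:=\eps\Lambda^{q/2}\,,\qquad q:=1\ \text{ if }H_1=0\,,\qquad q:=2\ \text{ otherwise.}
\]

\begin{definition}
Given $\kappa\in(0,1)$, an energy $\Lambda\geq1$ is \emph{admissible} for $\eps$ if
\[
 \eta\leq\eps^\kappa\qquad\text{and}\qquad\rank Q_{\Lambda+\kappa}\leq\eps^{-1/\kappa}\,.
\]
A set $\mathcal X\subset(0,\infty)$ is \emph{negligible} if the outer Lebesgue measure of $\mathcal X\cap(0,r)$ is $\Oh(r^K)$ as $r\to0$, for every $K$.
\end{definition}

If $B$ is compact, comparison with $-\eps^2\Delta_g$ gives $\rank Q_{\Lambda+1}\leq C(\Lambda\eps^{-2})^{\dim M/2}$. For small $\kappa$ and $\eps$ the rank condition is then automatic, and all energies up to $\eps^{-2+2\kappa}$ are admissible (up to $\eps^{-1+\kappa}$ if $H_1\neq0$).

\begin{thm}\label{thm:main}
There is a set $\mathcal T\subset\R$ of Hausdorff dimension zero with the following property. For $\tau\notin\mathcal T$ and $\kappa\in(0,1)$ there are a constant $C$ and a negligible set $\mathcal X$ such that, for every $\eps\notin\mathcal X$ and every admissible $\Lambda$, there is an orthogonal projection $P_\eps\in\Li(\Hi)\cap\Li(D(H))$ with
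\[
 [H,P_\eps]\,Q_\Lambda=0\,,\qquad \norm{P_\eps-P_0}_{\Li(\Hi)}\leq C\eta\,,\qquad
 \norm{P_\eps-P_0}_{\Li(\Hi,D(H))}\leq C\Lambda\eta\,.
\]
Every eigenspace of $H$ with eigenvalue at most $\Lambda$ lies in the image or in the kernel of $P_\eps$. If the gap is global, then $0\notin\mathcal T$.
\end{thm}

For fixed $\Lambda$ this is the conclusion of~\cite[Theorem 2.1]{LT} with zero in place of $\Oh(\eps^{N+1})$. The proof also shows that $P_\eps Q_\Lambda$ has a super-adiabatic expansion to every order, see~\eqref{eq:expansion}. As in~\cite{LT}, the Sz.-Nagy formula
\[
 U_\eps:=\big(P_\eps P_0+P_\eps^\perp P_0^\perp\big)\big(1-(P_\eps-P_0)^2\big)^{-1/2}
\]
defines a unitary that maps $P_0\Hi$ onto $P_\eps\Hi$. The effective operator on $P_0\Hi$ is $H_{\rm eff}:=U_\eps^*P_\eps HP_\eps U_\eps$. It is self-adjoint by the Kato--Rellich theorem, since $[H,P_\eps-P_0]$ is bounded and $[H,P_0]$ has $H$-bound $\Oh(\eps)$. It now describes $H$ without any error.

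\begin{cor}
In the situation of Theorem~\ref{thm:main} we have, for all $t\in\R$,
\[
 \norm{[\ue^{-\ui Ht},P_0]Q_\Lambda}\leq2C\eta\,,\qquad
 \ue^{-\ui Ht}P_\eps Q_\Lambda=U_\eps\ue^{-\ui H_{\rm eff}t}U_\eps^*P_\eps Q_\Lambda\,.
\]
Every point of $\sigma(H_{\rm eff})\cap(-\infty,\Lambda]$ is an eigenvalue of $H$, with the same multiplicity.
\end{cor}
\begin{proof}
The operator $P_\eps Q_\Lambda$ is a sum of eigenprojections of $H$. Hence $[\ue^{-\ui Ht},P_\eps]Q_\Lambda=0$, which gives the estimate. The image of $P_\eps Q_\Lambda$ reduces both $H$ and $P_\eps HP_\eps$, and they agree on it. On its complement in $P_\eps\Hi$, the quadratic form of $H$ is bounded below by the first spectral value of $H$ above $\Lambda$.
\end{proof}

For the Laplace--Beltrami operator no perturbation is needed.

\begin{cor}
Let $M$ be closed with connected fibres and let $\kappa>0$. For all $\eps$ outside a negligible set, every normalised eigenfunction $u$ of $-\Delta_{g_\eps}$ with eigenvalue $E\leq\eps^{-2+\kappa}$ satisfies
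\[
 \min\{\norm{u-\bar u},\norm{\bar u}\}\leq C\eps\sqrt{1+E}\,,
\]
where $\bar u$ is the average of $u$ over the fibres.
\end{cor}
\begin{proof}
The band $\lambda=0$ has a global gap and $P_0u=\bar u$. Take $\Lambda=\max\{1,E\}$.
\end{proof}

One would like to dispense with $\tau$ for every band on a compact manifold. This is impossible, even if one asks only for a single sequence $\eps\to0$.

\begin{thm}\label{thm:counter}
There are a Riemannian submersion $\mathbb T^3\times\mathbb T^2\to\mathbb T^3$ and a smooth potential $V$ such that the following holds for the ground state band and $H_1=0$. If $\tau=0$, then for every sufficiently small $\eps$ there is no orthogonal projection $P$ with $[H,P]Q_{20}=0$ and $\norm{P-P_0}\leq1/3$. Moreover, every set $\mathcal T$ as in Theorem~\ref{thm:main} contains a dense $G_\delta$ subset of $(-\frac1{10},\frac1{10})$.
\end{thm}

Thus `Hausdorff dimension zero' cannot be replaced by `countable' or `meagre'. The other restrictions of Theorem~\ref{thm:main} are examined in Section~\ref{sect:ground}:
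\begin{enumerate}
\item For a ground state band with a global gap, $\mathcal X$ accumulates at zero as soon as $\Lambda$ exceeds the bottom of the next band (Proposition~\ref{prop:nonempty}).
\item The bound $C\eta$ is optimal, and so are the exponents $-2$ and $-1$ in the range of energies (Proposition~\ref{prop:energy}).
\item The rank condition cannot be dropped, even for a global gap (Proposition~\ref{prop:cylinder}).
\end{enumerate}
Our examples are not real analytic, and we do not know whether analytic data can have $0\in\mathcal T$.

The closest earlier results are those of~\cite{LT,HL} and, for a Euclidean base, of~\cite{MaSo,PST}. Under analyticity assumptions, exponentially small errors were obtained by Nenciu~\cite{Ne} for time-dependent Hamiltonians and by Hagedorn and Joye~\cite{HaJo} for molecular wave packets. Kargol~\cite{Kar} proved a Born--Oppenheimer approximation for wave packets that is uniform in time, in a scattering situation. None of these works constructs an exactly invariant subspace. The recursion of Section~\ref{sect:proj} is a variant of the standard one, which goes back to~\cite{Ne}, and it uses algebras of differential operators as proposed in~\cite{LT}. We include it because we need groups of bands and growing energies.

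That quasi-modes need not be close to eigenfunctions was pointed out by Arnold~\cite{Ar}. Varying a parameter to avoid coincidences of eigenvalues is an established remedy. It was used by Asch and Knauf~\cite{AK} and by Gomes and Hassell~\cite{GH} for KAM tori, and by Hassell~\cite{Has} for billiards. Hillairet and Judge~\cite{HiJu} compared the speeds of eigenvalue branches in an adiabatic limit to prove generic simplicity. Dietlein and Elgart~\cite[Lemma 3.1]{DE} showed that a perturbation is almost scalar on an isolated cluster of eigenvalues which it does not split. Lemma~\ref{lem:cross} is in the same spirit, but it needs no isolation and treats all clusters at once.

\section{Exact adiabatic theory on fibre bundles}
\subsection{The geometry and the operator}\label{sect:geom}
\begin{cond}\label{cond:geom}
The fibre is compact, the base is complete and of bounded geometry, and the bundle is uniformly locally trivial in the sense of~\cite[Definition 3.2]{LT}.
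\end{cond}

For compact $M$ this is no restriction. In general it provides a cover of $B$ by balls $U_\nu$ of bounded multiplicity, with coordinates $x$, a subordinate partition of unity and trivialisations $\pi^{-1}(U_\nu)\cong U_\nu\times F$. We call these the \emph{charts}, and write $y$ for coordinates from a fixed finite atlas of $F$. An object is \emph{$\mathscr C^\infty$-bounded} if its derivatives of each order in the charts are bounded uniformly in $\nu$ and $\eps$. This holds for $g$, $g^{-1}$ and the partition of unity. The norm of $W^k_\eps$ is the $L^2$-norm of all $(\eps\partial_x)^\alpha\partial_y^\beta u$ with $\abs\alpha+\abs\beta\leq k$.

\begin{cond}\label{cond:H}
The potential $V$ is real, $\mathscr C^\infty$-bounded and independent of $\eps$. The operator $H_1$ is symmetric on $D(H)$ and has the form $\sum_{\abs\alpha+\abs\beta\leq2}b_{\alpha\beta}(\eps\partial_x)^\alpha\partial_y^\beta$ in the charts. The $b_{\alpha\beta}$ are twice continuously differentiable in $\eps$, and $(\eps\partial_\eps)^jb_{\alpha\beta}$ is $\mathscr C^\infty$-bounded for $j=0,1,2$.
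\end{cond}

In contrast to~\cite{LT} we control the dependence on $\eps$, which is needed for a statement about most $\eps$. From now on $\eps$ is small and $\tau$ lies in a bounded interval.

Let $\fh$ be the quadratic form of $H$, whose domain $W^1_0(M)$ does not depend on the parameters. For a suitable constant $c_0$,
\begin{equation}\label{eq:form}
 \fh+c_0\geq1\,,\qquad\abs{(\eps\partial_\eps)^j\fh}+\abs{\partial_\tau^j\fh}\leq C(\fh+c_0)\quad(j=1,2)\,,
\end{equation}
since $\fh+c_0$ is equivalent to the square of the $W^1_\eps$-norm.

In the variables $(x/\eps,y)$ the operator $H$ is uniformly elliptic with $\mathscr C^\infty$-bounded coefficients. Hence $\norm u_{W^{k+2}_\eps}\leq C_k(\norm{Hu}_{W^k_\eps}+\norm u)$ for $u\in D(H)$, compare~\cite[Theorem 3.6]{LT}. Iteration, and interpolation for odd $k$, give
\begin{equation}\label{eq:apriori}
 \norm{Q_{\Lambda+1}u}_{W^k_\eps}\leq C_k\Lambda^{k/2}\norm u\qquad(\Lambda\geq1)\,.
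\end{equation}
In particular the image of $Q_{\Lambda+1}$ lies in $\mathcal D:=W^\infty\cap W^1_0$, where $W^\infty:=\bigcap_kW^k_\eps$.

\subsection{Super-adiabatic projections at large energies}\label{sect:proj}
In this section $\tau$ is fixed, and $f$ is a real $\mathscr C^\infty$-bounded function on $B$ such that $\dist(f(x),\sigma(H_F(x)))\geq\delta$. We work with the fibre-wise projection
\[
 P(x):=1_{(-\infty,f(x))}(H_F(x))\,,
\]
which may comprise several bands that cross each other.

A \emph{coefficient} is an operator that acts on each fibre of a chart by a $\mathscr C^\infty$-bounded integral kernel $c(x,y,y')$. It is of \emph{Dirichlet type} if the kernel vanishes whenever $y$ or $y'$ lies in $\partial F$. Let $\A^m$ consist of the $\eps$-dependent operators on $W^\infty$ that are given in every chart by
\[
 \sum_{a=m}^{a_0}\ \sum_{\abs\alpha\leq qa}\eps^a\,c_{a\alpha}\,(\eps\partial_x)^\alpha\,,
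\]
with coefficients $c_{a\alpha}$ and with $a_0$ independent of $\eps$ and the chart. Let $\A^m_D$ be the subspace in which all coefficients are of Dirichlet type. Its elements preserve $\mathcal D$. Commutators with $H$ and $H_F$ are always computed on $\mathcal D$. This loses no information, because an element of $\A^m$ is determined by its action there.

\begin{lem}\label{lem:alg}\leavevmode
\begin{enumerate}
\item We have $\A^m\A^l\subset\A^{m+l}$ and $\A_D^m\A_D^l\subset\A_D^{m+l}$, and $\A^m$ is closed under formal adjoints.
\item If $A\in\A^m$ and $\eta\leq1$, then $\norm{AQ_{\Lambda+1}}+\norm{H_FAQ_{\Lambda+1}}\leq C\eta^m$.
\item If $A\in\A_D^m$, then $[H_F,A]\in\A^m$ and $[H-H_F,A]\in\A^{m+1}$.
\item We have $P\in\A^0_D$. For every $Y\in\A^m$ there is $X\in\A^m_D$ with
\[
 PX+XP=X\,,\qquad[H_F,X]=-PYP^\perp-P^\perp YP\,.
\]
\end{enumerate}
\end{lem}
\begin{proof}
Part 1 follows from the Leibniz rule and integration by parts in $x$, which produces no boundary terms. Part 2 follows from~\eqref{eq:apriori}, since $\eps^a\Lambda^{\abs\alpha/2}\leq\eta^a$ and $H_Fc$ is a coefficient if $c$ is.

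For part 3, let $b$ be a vertical differential operator of order at most two with $\mathscr C^\infty$-bounded coefficients, and let $c$ be of Dirichlet type. Then $bc$ is a coefficient. On functions that vanish on the boundary $cb$ acts as a coefficient too, since the boundary terms of Green's formula vanish. The derivatives $\partial_x$ preserve the Dirichlet condition. This proves the claim for $H_F$. In a chart we have
\[
 H-H_F=-\eps^2g_B^{ij}(x)\partial_{x_i}\partial_{x_j}+\tau\lambda(x)
 +\eps\sum_{\abs\alpha\leq q}b_\alpha(\eps\partial_x)^\alpha\,,
\]
with vertical operators $b_\alpha$ as above. Multiplication by the sum, from either side, gains a factor $\eps$ and adds at most $q$ horizontal derivatives. The first two terms are scalar on the fibres. Commuting with them thus gains a factor $\eps$ and adds at most one horizontal derivative.

For part 4 put $R(z):=(H_F-z)^{-1}$. Near $x_0\in B$ we have $P=\frac{\ui}{2\pi}\oint R(z)\,\ud z$, where the contour is the circle that meets $\R$ orthogonally at $f(x_0)$ and at $\min\{\inf V,\inf f\}-1$. By elliptic regularity on $F$, the operator $R(z)$ and its $x$-derivatives are uniformly bounded from $W^k(F)$ to $W^{k+2}(F)\cap W^1_0(F)$ for every $k$. The same is true of the transposed operators. Now write
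\[
 P=R(\ui)^k\cdot\frac{\ui}{2\pi}\oint(z-\ui)^{2k}R(z)\,\ud z\cdot R(\ui)^k
\]
with $k$ arbitrarily large. This shows that $P$ is a coefficient of Dirichlet type. Define
\[
 X:=-\frac{\ui}{2\pi}\oint R(z)\,[Y,P]\,R(z)\,\ud z\,.
\]
All factors are local in $x$, so by Cauchy's theorem the definitions near different points $x_0$ agree. Moving the derivatives to the right produces coefficients $R\,c\,(\partial_x^\beta R)$, which are of Dirichlet type. So $X\in\A_D^m$. It is off-diagonal with respect to $P$ because $[Y,P]$ is. Finally, $[H_F,RAR]=AR-RA$ on $\mathcal D$, which gives $[H_F,X]=-[[Y,P],P]$, as claimed.
\end{proof}

\begin{prop}\label{prop:sa}
There are $\Pi_m\in\A^0_D$, $m\geq1$, with $\Pi_1=P$ and
\[
 \Pi_{m+1}-\Pi_m\in\A_D^m\,,\qquad\Pi_m^2-\Pi_m\in\A^m_D\,,\qquad[H,\Pi_m]\in\A^m\,.
\]
\end{prop}
\begin{proof}
For $m=1$ note that $[H,P]=[H-H_F,P]\in\A^1$. Given $\Pi_m$, put $G:=\Pi_m^2-\Pi_m$ and $\Pi':=\Pi_m+(1-2\Pi_m)G$. Then $\Pi'-\Pi_m\in\A^m_D$, so $Y:=[H,\Pi']\in\A^m$. Moreover
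\[
 G':=\Pi'^2-\Pi'=G^2(4G-3)\in\A_D^{m+1}\,.
\]
Therefore $\Pi'Y+Y\Pi'-Y=[H,G']\in\A^{m+1}$. Since $\Pi'-P\in\A^1$, we may replace $\Pi'$ by $P$ on the left and obtain $PYP-P^\perp YP^\perp\in\A^{m+1}$. Multiplying by $P$ and $P^\perp$ shows that both terms lie in $\A^{m+1}$. Take $X$ from Lemma~\ref{lem:alg} and set $\Pi_{m+1}:=\Pi'+X$. Then
\begin{align*}
 \Pi_{m+1}^2-\Pi_{m+1}&=G'+(\Pi'-P)X+X(\Pi'-P)+X^2\in\A_D^{m+1}\,,\\
 [H,\Pi_{m+1}]&=PYP+P^\perp YP^\perp+[H-H_F,X]\in\A^{m+1}\,.\qedhere
\end{align*}
\end{proof}

The \emph{oscillation} of a quadratic form on a subspace is the difference between its supremum and its infimum over the unit vectors of that subspace. The next lemma says that an eigenfunction can only be mixed if $H_F-f$ has a large oscillation on a very small spectral window.

\begin{lem}\label{lem:pure}
Given $\kappa>0$ and $m\geq1$, there is $C_m$ such that the following holds for small $\eps$, all $\Lambda\geq1$ with $\eta\leq\eps^\kappa$, and all $h\in(0,\frac12]$. Let $u$ be a normalised eigenfunction of $H$ with eigenvalue $E\leq\Lambda$. If $H_F-f$ oscillates by at most $\delta$ on the image of $J:=1_{(E-h,E+h)}(H)$, then
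\[
 \min\{\norm{\Pi_mu},\norm{(1-\Pi_m)u}\}\leq C_m\,\eta^m\eps^{-3}h^{-1}\,.
\]
\end{lem}
\begin{proof}
Write $\Pi:=\Pi_m$, $Q:=Q_{\Lambda+1}$ and $r:=\eta^m/h$. Put $w:=J\Pi u$ and $w':=u-w$. Both lie in the image of $J$. Since $(H-E)\Pi u=[H,\Pi]u=\Oh(\eta^m)$, we have
\begin{equation}\label{eq:w}
 \Pi u=w+\Oh(r)\,,\qquad(1-\Pi)u=w'+\Oh(r)\,.
\end{equation}
The operator $Q\Pi$ is uniformly bounded, because $\Pi^*Q$ is. Hence
\[
 Q\Pi w=Q\Pi^2u+\Oh(r)=Q\Pi u+\Oh(r)=w+\Oh(r)\,.
\]
The operator $T:=Q^\perp\Pi J$ satisfies $(H-E)T=T(H-E)J+Q^\perp[H,\Pi]J$. As $H-E\geq1$ on the image of $Q^\perp$, this gives $\norm T\leq h\norm T+C\eta^m$, so $\norm T=\Oh(r)$. Together with~\eqref{eq:w} we obtain $(1-\Pi)w=\Oh(r)$ and $\Pi w'=\Oh(r)$.

Suppose that $\norm w$ and $\norm{w'}$ both exceed $\eps^{-3}r$, and let $v,v'$ be their normalisations. Then $(1-\Pi)v$ and $\Pi v'$ are $\Oh(\eps^3)$. Put $A:=H_F-f$. By~\eqref{eq:apriori}, $\norm{AQ}\leq C\Lambda\leq C\eps^{-2}$. By Lemma~\ref{lem:alg}, $(\Pi-P)Q$ and $A(\Pi-P)Q$ are $\Oh(\eta)$. Consequently
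\[
 \langle v,Av\rangle=\langle v,A\Pi v\rangle+\Oh(\eps)=\langle v,APv\rangle+\Oh(\eta)
 \leq-\delta\norm{Pv}^2+\Oh(\eta)=-\delta+\Oh(\eta)\,.
\]
In the same way $\langle v',Av'\rangle=\langle v',AP^\perp v'\rangle+\Oh(\eta)\geq\delta-\Oh(\eta)$. For small $\eps$ this contradicts the hypothesis. So one of $w,w'$ has norm at most $\eps^{-3}r$, and~\eqref{eq:w} gives the claim.
\end{proof}

\subsection{Counting crossings}
The following lemma is independent of the adiabatic structure. Let $\fh_s\geq1$ be closed quadratic forms on a common dense domain, with $s$ in a bounded interval $\mathcal I$. Assume that $s\mapsto\fh_s(u)$ is $\mathscr C^2$ and that $\abs{\dot\fh_s},\abs{\ddot\fh_s}\leq L\fh_s$. Let $H_s$ be the associated operators and $E_1(s)\leq E_2(s)\leq\dots$ their min--max values.

\begin{lem}\label{lem:cross}
Let $n\in\N$, $\Lambda\geq1$, $w>0$ and $\vartheta\in(0,1]$. Let $Z$ be the set of those $s$ for which there is an open interval $I$ with $\abs I\leq w$ and $\sup I<\min\{\Lambda,E_{n+1}(s)\}$, such that $\dot\fh_s$ oscillates by more than $\vartheta$ on the image of $1_I(H_s)$. Then $Z$ is covered by $Cn^2\Lambda/\vartheta$ intervals of length $8w/\vartheta$, where $C$ depends only on $L$ and $\abs{\mathcal I}$.
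\end{lem}
\begin{proof}
For each $s\in Z$ choose such an interval $I$, and let $k-1$ be the number of eigenvalues of $H_s$ in $(-\infty,\inf I]$. Then $k\leq n$ and $E_k(s)\in I$. This divides $Z$ into sets $Z_1,\dots,Z_n$. Fix $k$ and put $\Sigma:=E_1+\dots+E_k$.

Let $s_1<\dots<s_p$ be points of $Z_k$ with $d_j:=s_{j+1}-s_j\geq4w/\vartheta$. At $s_j$, take orthonormal eigenfunctions $u_1,\dots,u_{k-1}$ for the eigenvalues below $I$. Take also unit vectors $u_\pm$ in the image of $1_I(H_{s_j})$ with $\dot\fh_{s_j}(u_+)-\dot\fh_{s_j}(u_-)>\vartheta$. Define
\[
 \phi_j^\pm(s):=\sum_{i<k}\fh_s(u_i)+\fh_s(u_\pm)\,,\qquad b_j^\pm:=\dot\phi_j^\pm(s_j)\,.
\]
By Ky Fan's principle~\cite{Fan}, the sum of a form over $k$ orthonormal vectors is at least the sum of its first $k$ min--max values. So $\phi_j^\pm\geq\Sigma$ on all of $\mathcal I$. By construction $\phi_j^\pm(s_j)\leq\Sigma(s_j)+w$ and $b_j^+-b_j^->\vartheta$. Since $\phi^\pm_j(s_j)\leq n\Lambda$, Gronwall's lemma bounds the first two derivatives of $\phi_j^\pm$ on $\mathcal I$ by $K:=Cn\Lambda$. Taylor's formula for $\phi_j^-$ and for $\phi_{j+1}^+$ yields
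\begin{align*}
 \Sigma(s_{j+1})&\leq\Sigma(s_j)+w+b_j^-d_j+\tfrac12Kd_j^2\,,\\
 \Sigma(s_j)&\leq\Sigma(s_{j+1})+w-b_{j+1}^+d_j+\tfrac12Kd_j^2\,.
\end{align*}
Adding these and dividing by $d_j$, we find
\[
 b_{j+1}^+\leq b_j^-+2w/d_j+Kd_j\leq b_j^+-\vartheta/2+Kd_j\,.
\]
Summation over $j$ gives $(p-1)\vartheta/2\leq K(2+\abs{\mathcal I})$. If $p$ is maximal, the intervals of length $8w/\vartheta$ centred at the $s_j$ cover $Z_k$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Decreasing $\kappa$ only enlarges the set of admissible energies, and a countable union of sets of dimension zero has dimension zero. We may therefore fix $\kappa$ and restrict to $\abs\tau\leq\tau_0$. Put $\vartheta:=\delta/(2\tau_0+4)$ and $b:=2+2/\kappa$.

\medskip\noindent\textit{Step 1: the exceptional parameters.}
For $N\in\N$ and large $j\in\N$ let
\[
 \mathcal I_j:=[2^{-j-1},2^{-j}]\,,\qquad n:=\lceil2^{(j+1)/\kappa}\rceil\,,\qquad h:=2^{-jN}\,.
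\]
A \emph{window} at $(\eps,\tau)\in\mathcal I_j\times[-\tau_0,\tau_0]$ is the image of $1_I(H)$, where $I$ is an open interval with $\abs I\leq2h$ and $\sup I<\min\{2^{2j+3},E_{n+1}\}$. Let $Z_{j,N}$ be the set of $(\eps,\tau)$ at which $\eps\partial_\eps\fh$ oscillates by more than $\vartheta$ on some window. Define $Z'_{j,N}$ in the same way with $\partial_\tau\fh=\lambda$. Both sets decrease with $N$.

By~\eqref{eq:form}, Lemma~\ref{lem:cross} applies to $\fh+c_0$, with $s=\log\eps$ or with $s=\tau$. So every section of $Z_{j,N}$ with fixed $\tau$, and every section of $Z'_{j,N}$ with fixed $\eps$, is covered by $C2^{jb}$ intervals of length $Ch$. In particular, the former have outer measure at most $C2^{j(b-N)}$.

The set $Z'_{j,N}$ is relatively open. Indeed, we may shrink $I$ so that its end points are not eigenvalues, and then $1_I(H)$ and $E_{n+1}$ depend continuously on the parameters. Divide $[-\tau_0,\tau_0]$ into cells of length $h$. Given $K\in\N$, call a cell \emph{heavy} if the open set
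\[
 \{\eps\in\mathcal I_j:(\eps,\tau)\in Z'_{j,N}\text{ for some $\tau$ in the cell}\}
\]
has measure greater than $2^{-jK}$. Each $\eps$ belongs to at most $C2^{jb}$ of these sets, so there are at most $C2^{j(b+K)}$ heavy cells. Let $\mathcal T_{K,N}$ be the set of $\tau$ that lie in a heavy cell for infinitely many $j$. Covering it by these cells shows that its Hausdorff dimension is at most $(b+K)/N$. Hence
\[
 \mathcal T:=\bigcup_K\bigcap_N\mathcal T_{K,N}
\]
has dimension zero.

Now fix $\tau\notin\mathcal T$. For every $K$ there is then an $N$ such that, for all large $j$,
\begin{equation}\label{eq:measure}
 \{\eps\in\mathcal I_j:(\eps,\tau)\in Z_{j,N}\cup Z'_{j,N}\}\quad\text{has outer measure at most }2^{1-jK}\,.
\end{equation}

\medskip\noindent\textit{Step 2: sorting the eigenfunctions.}
Let $P^\pm$ and $\Pi_m^\pm$ be the operators of Section~\ref{sect:proj} for $f_\pm=\lambda\pm\delta$, so that $P_0=P^+-P^-$. For admissible $\Lambda$, let $S^\pm$ be the sum of the eigenprojections of $H$ with eigenvalue at most $\Lambda$ for which $\norm{P^\pm u}>\frac12$ holds for all unit vectors $u$ of the eigenspace. Since $P^-\leq P^+$, the difference $S:=S^+-S^-$ is again a sum of eigenprojections.

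Fix $K$, choose $N$ as in~\eqref{eq:measure}, and let $\eps\in\mathcal I_j$ lie outside the set described there, with $j$ large. Let $u$ be a normalised eigenfunction with eigenvalue $E\leq\Lambda$. By admissibility, the image of $1_{(E-h,E+h)}(H)$ is a window. On it we have the identity of quadratic forms
\begin{equation}\label{eq:virial}
 H_F-f_\pm=\fh-\tfrac12\eps\partial_\eps\fh-(\tau\lambda+f_\pm)+\Oh(\eta)\,.
\end{equation}
The remainder comes from $H_1$: it vanishes if $H_1=0$ and is $\Oh(\eps\Lambda)$ otherwise. The oscillation of $H_F-f_\pm$ on the window is thus at most
\[
 2h+\tfrac12\vartheta+(1+\tau_0)\vartheta+\Oh(\eta)\leq\delta\,.
\]
If $\tau=0$ and the gap is global, we use constant $f_\pm$ instead. The third term of~\eqref{eq:virial} then does not oscillate, so only $Z_{j,N}$ has to be avoided. The set $\mathcal T$ plays no role in this case, and we remove $0$ from it.

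By Lemma~\ref{lem:pure}, one of $\norm{\Pi^\pm_mu}$ and $\norm{(1-\Pi^\pm_m)u}$ is at most $\rho:=C_m\eta^m\eps^{-3-N}$. Given $l\geq2$, choose $m\geq l$ so large that $\sqrt n\,\rho\leq\eta^l$ for small $\eps$. This is possible because $\eta\leq\eps^\kappa$. As $(\Pi_m^\pm-P^\pm)Q_\Lambda=\Oh(\eta)$, the norm $\norm{P^\pm u}$ is close to $0$ in the first case and close to $1$ in the second. The unit sphere of an eigenspace is connected, so the same case occurs on all of it. Hence $\norm{(S^\pm-\Pi^\pm_m)u}\leq\rho$. Summing the squares over an orthonormal basis of at most $n$ eigenfunctions gives
\begin{equation}\label{eq:expansion}
 \norm{S^\pm-\Pi^\pm_mQ_\Lambda}\leq\eta^l\,.
\end{equation}
Since $\Pi_2^\pm-P^\pm\in\A^1$ and $\Pi_m^\pm-\Pi_2^\pm\in\A^2$, it follows that
\begin{equation}\label{eq:S}
 \norm{S-P_0Q_\Lambda}\leq C\eta+C_m\eta^2\leq(C+1)\eta
\end{equation}
for large $j$, with $C$ independent of $K$, $N$ and $m$.

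Let $\mathcal X$ be the set of $\eps$ for which $\norm{S-P_0Q_\Lambda}>(C+1)\eta$ for some admissible $\Lambda$. This definition does not involve $K$, so $\mathcal X$ is negligible by~\eqref{eq:measure}. We add to it all $\eps$ above a sufficiently small $\eps_0$.

\medskip\noindent\textit{Step 3: extension to all energies.}
Let $\eps\notin\mathcal X$ and write $Q:=Q_\Lambda$. Put $D:=S-P_0Q$ and $\tilde P:=S+Q^\perp P_0Q^\perp$. Then
\[
 \tilde P-P_0=D+D^*Q^\perp\,,\qquad HD=DHQ-[H,P_0]Q\,,\qquad D^*=QD^*\,.
\]
By~\eqref{eq:S} and Lemma~\ref{lem:alg}, $\tilde P-P_0$ is $\Oh(\eta)$ in $\Li(\Hi)$ and $\Oh(\Lambda\eta)$ in $\Li(\Hi,D(H))$. Define $P_\eps:=1_{(1/2,\infty)}(\tilde P)$. The self-adjoint operator $\tilde P$ commutes with $Q$ and equals $S$ on its image, so $P_\eps Q=S$. This gives $[H,P_\eps]Q=0$ and the claim on eigenspaces. Finally,
\[
 P_\eps-P_0=\frac{\ui}{2\pi}\oint_{\abs{z-1}=1/2}(P_0-z)^{-1}(P_0-\tilde P)(\tilde P-z)^{-1}\,\ud z\,.
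\]
Both estimates follow, because $(P_0-z)^{-1}$ is uniformly bounded on $\Hi$ and on $D(H)$.\qed

\section{The ground state band}\label{sect:ground}
We now show that the restrictions in Theorem~\ref{thm:main} are needed already for the lowest band $\lambda_0$. The fibre is connected throughout, so $\lambda_0$ satisfies Condition~\ref{cond:gap} by~\cite[Proposition 4.1]{LT}. Unless stated otherwise, $\tau=0$ and $H_1=0$.

\subsection{Exceptional parameters and large energies}
\begin{prop}\label{prop:nonempty}
Let $B$ be compact and let $\lambda_0$ have a global gap. Let $\lambda_1(x)$ be the second eigenvalue of $H_F(x)$ and let $\Lambda>\max\{1,\min\lambda_1\}$. Then there are arbitrarily small $\eps$ for which $H$ has a normalised eigenfunction with eigenvalue at most $\Lambda$ and $\norm{P_0u}=1/2$.
\end{prop}
\begin{proof}
Take $\eps_1\notin\mathcal X$ small. In a chart around a minimum $x_0$ of $\lambda_1$, multiply a $\lambda_1(x_0)$-eigenfunction of $H_F(x_0)$ by a bump of width $\sqrt{\eps_1}$. After normalisation this gives $\psi$ with $(H-\lambda_1(x_0))\psi=o(1)$ and $P_0\psi=o(1)$. Thus $P_{\eps_1}Q_\Lambda\neq Q_\Lambda$, and some eigenvalue $E_k(\eps_1)\leq\Lambda$ has a normalised eigenfunction with $\norm{P_0u}<1/2$.

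The function $E_k(\eps)$ is continuous and non-decreasing. Trial functions concentrated near a minimum of $\lambda_0$ show that it tends to $\min\lambda_0$ as $\eps\to0$. Since $H\geq\min\lambda_0+2\delta P_0^\perp$, its normalised eigenfunctions satisfy $\norm{P_0u}\to1$.

Consider the set of $\eps\in(0,\eps_1]$ for which the eigenspace of $E_k(\eps)$ contains a unit vector with $\norm{P_0u}\geq1/2$, and the corresponding set with $\norm{P_0u}\leq1/2$. These are closed and non-empty, and they cover the interval. So they intersect, and the claim follows from the connectedness of the unit sphere.
\end{proof}

\begin{prop}\label{prop:energy}
Let $M=S^1\times S^1$ be flat. Take either $V=\cos(y-x)$ and $H_1=0$, or $V=0$ and $H_1=-\eps^2\cos y\,\partial_x^2$. There is $c>0$ such that, for small $\eps$ and all $\Lambda\geq1$, every bounded $P$ with $[H,P]Q_\Lambda=0$ satisfies $\norm{P-P_0}\geq c\min\{1,\eta\}$.
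\end{prop}
\begin{proof}
In the first case, $H$ and $P_0$ are reduced by the sector of functions $\ue^{\ui\ell x}\phi(y-x)$. There $H$ acts as
\[
 \eps^2\ell^2-(1+\eps^2)\partial^2+2\ui a\partial+\cos\,,\qquad a:=\eps^2\ell\,,
\]
and $P_0$ projects to the ground state $\phi_0$ of $-\partial^2+\cos$. Choose $\ell$ such that $a$ is comparable to a small multiple of $\min\{1,\eta\}$. The lowest eigenvalue in the sector is then simple and at most $\eps^2\ell^2\leq\Lambda$. Let $u$ be its normalised eigenfunction. As $\phi_0'$ is non-zero and orthogonal to $\phi_0$, first order perturbation theory gives $\dist(P_0u,\mathbb Cu)\geq c'a$. But $Pu$ belongs to the same eigenspace of $H$, so its component in the sector is a multiple of $u$.

In the second case argue in the same way with the functions $\ue^{\ui\ell x}\phi(y)$. On these, $H$ acts as $\eps^2\ell^2-\partial^2+a\cos$ with $a=\eps^3\ell^2$.
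\end{proof}

\subsection{Persistent resonances}
We call $H$ \emph{resonant} if there are a unit vector $\psi\in D(H)$, an energy $E\leq19$ and a time $t$ such that
\[
 \norm{(H-E)\psi}\,,\quad\norm{P_0^\perp\psi}\,,\quad\norm{P_0\ue^{-\ui Ht}\psi}\quad\text{are all less than }10^{-2}\,.
\]
This is an open condition on $(\eps,\tau)$. It excludes an orthogonal projection $P$ with $[H,P]Q_{20}=0$ and $\norm{P-P_0}\leq1/3$. Indeed, we would have $\norm{PQ_{20}\psi}=\norm{P\ue^{-\ui Ht}Q_{20}\psi}$, where the left side is at least $0.98-1/3$ and the right side is at most $0.02+1/3$.

\begin{lem}\label{lem:rabi}
Suppose that, as $\eps\to0$, there are $E\leq19$, $0<\gamma=o(1)$ and vectors $u,v$ of norm $1+o(1)$ with $P_0^\perp u=o(1)$ and $P_0v=o(1)$. Suppose further that there are $\psi_\pm=(u\pm v)/\sqrt2+o(1)$ in $D(H)$ with $(H-E\mp\gamma)\psi_\pm=o(\gamma)$. Then $H$ is resonant for small $\eps$.
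\end{lem}
\begin{proof}
Let $\psi$ be the normalisation of $\psi_++\psi_-$ and let $t=\pi/(2\gamma)$. By Duhamel's formula, $\ue^{-\ui Ht}\psi_\pm=\mp\ui\ue^{-\ui Et}\psi_\pm+o(1)$. Hence $\psi=u+o(1)$ evolves into $-\ui\ue^{-\ui Et}v+o(1)$.
\end{proof}

We will obtain $\psi_\pm$ from a model operator $H^0$ with $H^0u=Eu$ and $H^0v=Ev$, perturbed by a potential $W$. If $e_\pm:=(u\pm v)/\sqrt2$ and $d_\pm$ solves $(H^0-E)d_\pm=(W\mp\gamma)e_\pm$, then
\begin{equation}\label{eq:quasi}
 (H^0+W-E\mp\gamma)(e_\pm-d_\pm)=-(W\mp\gamma)d_\pm\,.
\end{equation}

\begin{prop}\label{prop:cylinder}
There is a $\mathscr C^\infty$-bounded potential on the flat cylinder $\R\times S^1$ such that $\lambda_0$ has a global gap and $H$ is resonant for all small $\eps$.
\end{prop}
\begin{proof}
Let $a_k:=2^{-k^2}$ and $V:=\sum_{k\geq2}a_k\chi_k(x)\cos(2^kx)\cos y$. Here the $\chi_k\colon\R\to[0,1]$ have disjoint supports and uniformly bounded derivatives, and $\chi_k=1$ on an interval of length $a_k^{-2}$. The gap is global since $\abs V\leq1/16$.

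Given $\eps$, choose $n=2^k$ with $2\leq\eps n\leq4$, and put $\xi:=\frac n2(1+(\eps n)^{-2})$. The functions $u=\ue^{\ui\xi x}$ and $v=\sqrt2\,\ue^{\ui(\xi-n)x}\cos y$ solve the eigenvalue equation of $H^0=-\eps^2\partial_x^2-\partial_y^2$ with the same energy $E=\eps^2\xi^2\leq7$. Let $W=a_k\cos(nx)\cos y$ and $\gamma=a_k/\sqrt8$. Then $(W\mp\gamma)e_\pm$ is a combination of the functions $\ue^{\ui\xi'x}\cos(jy)$ with
\[
 (\xi',j)=(\xi+n,1)\,,\quad(\xi,2)\,,\quad(\xi-2n,0)\,,\quad(\xi-2n,2)\,.
\]
Their energies are at least $E+4$. So we can take $d_\pm=\Oh(a_k)$, and the right side of~\eqref{eq:quasi} is $\Oh(a_k^2)$ pointwise.

Multiply all of these functions by a normalised bump of width $a_k^{-2}$ supported where $\chi_k=1$. This adds an error $\Oh(a_k^2)$ in $L^2$. On that interval $P_0$ differs from the fibre average by $\Oh(a_k)$, so Lemma~\ref{lem:rabi} applies.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
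We let two bands be harmonic oscillators with commensurable frequencies, so that their eigenvalues coincide for all $\eps$. We then couple them by a potential that is flat where the relevant eigenfunctions concentrate. It splits the eigenvalues at first order, while its second order effect is much smaller.

\medskip\noindent\textit{The example.}
Let $B=\R^3/(20\mathbb Z)^3$. Use cylindrical coordinates, with radius $r$ and height $z$, on $\Omega:=\{\frac1{10}\leq r\leq6,\ \abs z\leq6\}\subset B$. Choose a smooth function $\mu>0$ on $B$ with $\mu=3r^2$ on $\Omega$. On $F=(\R/2\pi\mathbb Z)^2$ put $g_F=\mu^{-1}\ud y^2+\mu\,\ud y'^2$. The volume form of $g_F+g_B$ does not involve $\mu$, so
\[
 \Delta_{g_\eps}=\eps^2\Delta_B+\mu\,\partial_y^2+\mu^{-1}\partial_{y'}^2\,.
\]
Let $V$ be a smooth function that equals $r^2+2z^2+W$ over $\Omega$, where
\[
 W:=\sum_{k\geq1}a_k\,\chi(2^{k/2}z)\big(w_k^1(r^2)\cos y+w_k^2(r^2)\sin y\big)\,,\qquad a_k:=2^{-k^{3/2}}\,.
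\]
Here $0\leq\chi\in\mathscr C_0^\infty((1,2))$ is non-zero. Each $w_k^\sigma(\rho)$ is a linear combination of $\cos(m\rho)$ and $\sin(m\rho)$, $1\leq m\leq2^k$. All coefficients are chosen independently and uniformly from $[-1,1]$. For every choice, $W$ is smooth and bounded on $\R^3\times S^1$, and
\[
 \abs W\leq\overline W(z):=4\sum_ka_k2^k\chi(2^{k/2}z)\leq Cz^{24}\,.
\]
The fibre average of $W$ vanishes. By perturbation theory, over $\Omega$ we thus have $\lambda_0=r^2+2z^2+\Oh(\overline W^2)$, and $P_0$ differs from the fibre average by $\Oh(\overline W)$.

For fixed $p,c>0$ we will use the estimate
\begin{equation}\label{eq:sum}
 \sum_{i\geq1}a_i(1+2^{i-k})^p\exp(-c2^{k-i})\leq C2^ka_k\,.
\end{equation}
For $i\geq k$ it follows from $a_i/a_k\leq2^{-(i-k)\sqrt k}$. For $i=k-j$ use $a_i/a_k\leq2^{3j\sqrt k/2}$ and $\sup_j2^{3j\sqrt k/2}\exp(-c2^j)=\ue^{\Oh(\sqrt k\log k)}$.

\medskip\noindent\textit{The model operator.}
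Fix $\tau\in(-\frac1{10},\frac1{10})$ such that $\omega:=\sqrt{(4+\tau)/(1+\tau)}$ is rational. These values form a countable dense set that contains $0$. Put $\hbar:=\eps/\sqrt{1+\tau}$. Over $\Omega$, and on functions independent of $y'$, we have $H=H^0+W+\Oh(\overline W^2)$, where
\[
 H^0:=(1+\tau)\big(-\hbar^2\Delta_{\R^3}+r^2\big(1-(\omega^2-1)\partial_y^2\big)+2z^2\big)\quad\text{on }L^2(\R^3\times S^1)\,.
\]
Choose $n=2^k$ with $1\leq n\hbar\leq2$, and write $a:=a_k$. For large $k$ there is $\ell$, depending only on $k$ and $\omega$, with $n\leq\ell<2n$ and $\nu:=(\omega-1)(\ell+1)/2\in\N$. We restrict to angular momentum $\ell$ about the $z$-axis, which $W$ preserves. The eigenvalues of $H^0/(1+\tau)$ are then
\[
 2\hbar\sqrt{1+(\omega^2-1)j^2}\,(2m+\ell+1)+\sqrt2\,\hbar(2i+1)\,,\qquad j\in\mathbb Z\,,\quad m,i\geq0\,.
\]
The indices $(j,m,i)=(0,\nu,0)$ and $(\pm1,0,0)$ give the same eigenvalue $E$ of $H^0$, and $E<18$ for large $k$. All other eigenvalues with $j\neq0$ exceed $E$ by at least $\hbar$. For $j=0$ the difference is $(1+\tau)\hbar\,(4(m-\nu)+2\sqrt2\,i)$. As $\sqrt2$ is badly approximable, this has modulus at least $c\hbar/n$ unless $(m,i)=(\nu,0)$. So the eigenspace of $E$ has dimension three, and the reduced resolvent $R$ of $H^0$ at $E$ satisfies $\norm R\leq Cn^2$.

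Put $s:=r^2/\hbar$ and $\zeta:=z/\sqrt\hbar$. Let $\phi(\zeta)$ be the normalised ground state of $\mathcal N:=-\partial_\zeta^2+2\zeta^2$. Up to the angular factor and normalisation, the eigenspace is spanned by
\[
 u=\varphi_0(s)\phi(\zeta)\,,\qquad v_1=\varphi_1(s)\phi(\zeta)\cos y\,,\qquad v_2=\varphi_1(s)\phi(\zeta)\sin y\,,
\]
where, with the Laguerre polynomial $L_\nu^\ell$,
\[
 \varphi_0=\sqrt{\frac{\nu!}{(\nu+\ell)!}}\;s^{\ell/2}\ue^{-s/2}L_\nu^\ell(s)\,,\qquad
 \varphi_1=\sqrt{\frac{\omega^{\ell+1}}{\ell!}}\;s^{\ell/2}\ue^{-\omega s/2}\,.
\]
We normalise $u,v_1,v_2$. Integration over $y$ shows that $\langle u,Wu\rangle$ and all $\langle v_\sigma,Wv_{\sigma'}\rangle$ vanish, while
\begin{equation}\label{eq:gamma}
 \gamma_\sigma:=\langle v_\sigma,Wu\rangle=\frac1{\sqrt2}\sum_ia_i\int\chi(2^{i/2}\sqrt\hbar\,\zeta)\,\phi^2\,\ud\zeta\int_0^\infty w_i^\sigma(\hbar s)\,\varphi_0\varphi_1\,\ud s\,.
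\end{equation}
Put $\gamma:=(\gamma_1^2+\gamma_2^2)^{1/2}$.

\medskip\noindent\textit{The size of the splitting.}
We claim that almost surely $\gamma\geq an^{-6}$ for all large $k$ and all $\hbar\in[1/n,2/n]$. Rodrigues' formula and $\nu$ integrations by parts give
\[
 \int_0^\infty s^\ell\ue^{-ps}L_\nu^\ell(s)\,\ud s=\frac{(\nu+\ell)!}{\nu!}\,\frac{(p-1)^\nu}{p^{\nu+\ell+1}}\,.
\]
With $p=(1+\omega)/2-\ui\beta$ and $\theta:=\abs{p-1}^2/\abs p^2=1-\omega/\abs p^2$, this yields
\[
 \Big|\int_0^\infty\ue^{\ui\beta s}\varphi_0\varphi_1\,\ud s\Big|^2=\binom{\nu+\ell}{\nu}\theta^\nu(1-\theta)^{\ell+1}\,.
\]
At $\beta_0:=\frac12\sqrt{\omega^2-1}<1$ we have $\theta=\nu/(\nu+\ell+1)$. The right side is then $1-\theta$ times the largest weight of a binomial distribution with $\nu+\ell+1$ trials, so it is at least $c/n$. For $\abs{\beta-\beta_0}\leq2/n$ it changes by a bounded factor only. We can therefore take $\beta=m\hbar$ with an integer $1\leq m\leq n$.

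The $\zeta$-integral in~\eqref{eq:gamma} is bounded below for $i=k$. Hence one of the random coefficients of $w_k^\sigma$ enters $\gamma_\sigma$ with a factor of modulus at least $can^{-1/2}$. Since $\gamma_1$ and $\gamma_2$ are independent, for fixed $\hbar$ we obtain
\[
 \mathbb P(\gamma<2an^{-6})\leq Cn^{-11}\,.
\]
Next, $\chi(2^{i/2}\sqrt\hbar\,\zeta)$ is supported in $\zeta^2\geq2^{k-i-1}$, where $\phi$ is exponentially small. Also $\abs{(w_i^\sigma)'}\leq2\cdot4^i$, and $\int\hbar s\,\abs{\varphi_0\varphi_1}\,\ud s\leq C$ because $E$ is bounded. So~\eqref{eq:sum} gives $\abs{\hbar\partial_\hbar\gamma_\sigma}\leq Can^3$. It thus suffices to have $\gamma\geq2an^{-6}$ at $n^{10}$ equally spaced points of $[1/n,2/n]$. This fails with probability at most $C2^{-k}$, and the claim follows from the Borel--Cantelli lemma. We fix coefficients for which it holds for all of our countably many $\tau$.

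\medskip\noindent\textit{The quasi-modes.}
Let $v:=(\gamma_1v_1+\gamma_2v_2)/\gamma$ and $e_\pm:=(u\pm v)/\sqrt2$. The projection of $We_\pm$ to the eigenspace is $\pm\gamma e_\pm$. So~\eqref{eq:quasi} holds with $d_\pm:=RWe_\pm$. We have
\[
 \big\lVert\mathcal N^{12}\big(\chi(2^{i/2}\sqrt\hbar\,\zeta)\phi\big)\big\rVert\leq C(1+2^{i-k})^{12}\exp(-c2^{k-i})\,,
\]
and so, by~\eqref{eq:sum}, $\mathcal N^{12}We_\pm$ and $\mathcal N^{12}\overline We_\pm$ are $\Oh(an^2)$. In particular $\gamma=o(1)$. As $\mathcal N$ commutes with $R$, we get $\mathcal N^{12}d_\pm=\Oh(an^4)$, and hence $d_\pm=o(1)$. Now
\[
 \norm{\overline W\psi}\leq C\hbar^{12}\norm{\zeta^{24}\psi}\leq Cn^{-12}\norm{\mathcal N^{12}\psi}
\]
implies
\[
 \norm{\overline Wd_\pm}+\norm{\overline W^2e_\pm}\leq Can^{-8}=o(\gamma)\,.
\]
Thus the right side of~\eqref{eq:quasi} is $o(\gamma)$, and so is the effect of the potential $\Oh(\overline W^2)$ on $e_\pm-d_\pm$.

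It remains to cut off. At angular momentum $\ell$, the operator $H^0$ contains the potential $(1+\tau)(\hbar^2\ell^2r^{-2}+r^2+2z^2)$. Since $\hbar\ell\geq1$, this exceeds $22$ outside $\Omega_0:=\{\frac15\leq r\leq5,\ \abs z\leq4\}$. Agmon's estimate~\cite{Ag} for the bounded weight $\Phi:=\min\{1,\dist(\cdot,\Omega_0)\}$ therefore gives
\[
 \norm{\ue^{\Phi/\hbar}\psi}+\norm{\ue^{\Phi/\hbar}\hbar\nabla_{\R^3}\psi}\leq C\big(\norm{\ue^{\Phi/\hbar}(H^0-E)\psi}+\norm\psi\big)\,.
\]
Apply this first to $e_\pm$ and then to $d_\pm$. Choose a cut-off supported in the interior of $\Omega$ and equal to one near $\Omega_0$. Multiplying $e_\pm-d_\pm$ by it causes errors $\Oh(\ue^{-cn})=o(\gamma)$. The resulting functions, taken constant in $y'$ and rescaled accordingly, satisfy the hypotheses of Lemma~\ref{lem:rabi}. So $H$ is resonant for all small $\eps$ whenever $\omega$ is rational, and in particular for $\tau=0$.

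Finally, let $O_k$ be the set of $\tau\in(-\frac1{10},\frac1{10})$ such that $H$ is resonant for all $\eps\in[2^{-k},2^{1-k}]$. It is open, by compactness of this interval. Every $\tau$ with rational $\omega$ lies in $O_k$ for all large $k$. Hence $\bigcap_K\bigcup_{k\geq K}O_k$ is a dense $G_\delta$ set. For $\tau$ in this set, the conclusion of Theorem~\ref{thm:main} with $\Lambda=20$ fails on infinitely many dyadic intervals, and their union is not negligible.\qed

\end{document}
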